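\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[bookmarks]{hyperref}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Uz}{U_\zeta}
\newcommand{\Uzgr}{U_\zeta(G_r)}
\newcommand{\Uztgr}{U_\zeta(TG_r)}
\newcommand{\Uztr}{U_\zeta(T_r)}
\newcommand{\Uzbr}{U_\zeta(B_r^+)}
\newcommand{\Uzup}{U_\zeta(U_r^+)}
\newcommand{\Uzum}{U_\zeta(U_r^-)}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[The injectivity criterion for Frobenius--Lusztig kernels]{A short proof of the injectivity criterion \\ for Frobenius--Lusztig kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

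\begin{document}

\begin{abstract}
Let $\Uzgr$ be a Frobenius--Lusztig kernel, for example the small quantum group, in a quantized enveloping algebra $\Uz$ at a root of unity. Drupieski proved that a finite-dimensional $\Uzgr$-module with a compatible torus action is injective exactly when it is injective over every root subalgebra. We deduce this theorem from the PBW basis and one elementary lemma on graded algebras, using neither the Hopf structure nor support varieties. As an application, we show that one long root subalgebra suffices if the module lifts to $\Uz$. This holds for every $r$, and the order of $\zeta$ may be smaller than the Coxeter number.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a simple, simply-connected algebraic group in characteristic $p>0$, with maximal torus $T$ and $r$-th Frobenius kernel $G_r$. By a theorem of Cline, Parshall and Scott \cite{CPS}, the injectivity of a finite-dimensional $TG_r$-module can be tested on the Frobenius kernels of the root subgroups. Their proof first passes to a Borel subgroup and then works through the positive roots in a suitable order. For $r=1$, Friedlander and Parshall \cite{FP86,FP87} found another proof based on support varieties.

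Now let $\Uz$ be Lusztig's quantized enveloping algebra at a primitive $\ell$-th root of unity, and let $\Uzgr$ be its $r$-th Frobenius--Lusztig kernel. Drupieski \cite[Theorem 3.1.1]{Dru} established the analogous criterion for $\Uzgr$, and his proof also has two halves. The reduction to Borel subalgebras uses filtrations by baby Verma modules, the duals and tensor products of those modules, and a comparison of rational with ordinary injectivity. The Borel case uses a chain of nilpotent subalgebras, their integrals and indecomposable injective modules, and an inductively constructed sequence of total orderings. He gave a second proof by support varieties, valid when $r=0$, $\ell$ is at least the Coxeter number $h$, and the characteristic is zero or good \cite[\S5.1]{Dru}; see also \cite{DruC}. The geometric approach to restriction and projectivity has since been developed further, for example by Boe, Kujawa and Nakano \cite{BKN} and by Coulembier \cite{Cou}.

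In this paper we prove the criterion in its full generality (Theorem \ref{theorem:criterion}) by observing that the two halves are instances of one statement. Suppose that a graded algebra is the product, in either order, of a connected negatively graded subalgebra and a non-negatively graded subalgebra, both self-injective. Then projectivity of graded modules can be tested on the two factors (Lemma \ref{lemma:factor}). The triangular decomposition of $\Uzgr$ is such a product. So is the algebra obtained by adjoining one root vector to its predecessors in the PBW order, once the grading is chosen to make the new root positive and the earlier ones negative. The lemma also shows that the product is again self-injective, so it can be iterated. The whole proof occupies Sections \ref{section:graded} and \ref{section:criterion}, and needs no prior result about modules for quantum groups.

The ingredients have clear precedents. The chain of subalgebras, and the idea of separating an initial segment of the positive roots from the rest, come from \cite{CPS} and \cite[\S3.3]{Dru}. The proof of Lemma \ref{lemma:factor} is a form of the familiar argument with standard filtrations and vanishing of $\Ext^1$; compare \cite[II.11]{JanAG} and Holmes and Nakano \cite{HN}. Its closest relative is the theorem of Bellamy and Thiel \cite{BT} that the tilting modules over a graded algebra with triangular decomposition are the projective-injective ones. What we add is that, after a change of grading, the same argument settles the nilpotent case, with no separate study of the intermediate algebras.

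Finally, in Section \ref{section:applications} we consider modules that lift to $\Uz$. Under the hypotheses of his second proof, Drupieski showed that the subalgebra of the highest root then detects injectivity by itself \cite[Corollary 5.2.2]{Dru}. We obtain this from a comparison of matrix ranks, for all $r$ and without those extra hypotheses (Theorem \ref{theorem:oneroot}).

\section{Preliminaries}

\subsection{Quantized enveloping algebras}

Let $\Phi$ be an irreducible finite root system, with simple roots $\Pi$, positive roots $\Phi^+$, weight lattice $X$ and Weyl group $W$. Short roots satisfy $(\alpha,\alpha)=2$, and $\rho$ is half the sum of the positive roots. We follow \cite[Chapters 4 and 8]{JanQG} for the $\Q(q)$-algebra $U_q$, its generators $E_\alpha,F_\alpha,K_\alpha^{\pm1}$ and its braid automorphisms $T_w$. Put $\Lambda=\Z[q,q^{-1}]$, and let $U_\Lambda\subset U_q$ be Lusztig's divided power form, which is stable under the $T_w^{\pm1}$. Superscripts $+,0,-$ indicate the usual triangular parts.

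Choose a reduced expression $s_{\beta_1}\cdots s_{\beta_N}$ for the longest element of $W$, and set
\[
w_i=s_{\beta_1}\cdots s_{\beta_{i-1}},\qquad \gamma_i=w_i\beta_i,\qquad E_{\gamma_i}^{(a)}=T_{w_i}(E_{\beta_i}^{(a)}),\qquad F_{\gamma_i}^{(a)}=T_{w_i}(F_{\beta_i}^{(a)}).
\]
Then $\Phi^+=\{\gamma_1,\dots,\gamma_N\}$, and $\gamma_1,\dots,\gamma_{m-1}$ are the positive roots that $w_m^{-1}$ makes negative. We need two standard facts about the monomials
\begin{equation}\label{eq:monomials}
E_{\gamma_1}^{(a_1)}\cdots E_{\gamma_N}^{(a_N)}\qquad(a_i\ge0).
\end{equation}
Both hold equally with $F$ in place of $E$.
\begin{itemize}
\item[(P1)] The monomials \eqref{eq:monomials} form a $\Lambda$-basis of $U_\Lambda^+$, and so do the monomials with their factors in the reverse order \cite[\S41.1]{LusBook}, \cite[Theorem 2.4]{Xi}.
\item[(P2)] For each $m$, the monomials \eqref{eq:monomials} with $a_i=0$ for $i>m$ span a subalgebra of $U_q^+$ over $\Q(q)$ \cite[\S2.2]{DKP}.
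\end{itemize}

\subsection{Frobenius--Lusztig kernels}\label{subsection:kernels}

Throughout, $k$ is a field of characteristic $p\neq2$, and $\zeta\in k$ is a root of unity of odd order $\ell$. In type $G_2$ we also require $p\ne3$ and $3\nmid\ell$. The algebra $\Uz$ is obtained from $U_\Lambda$ by the base change $\Lambda\to k$, $q\mapsto\zeta$, followed by imposing the relations $K_\alpha^\ell=1$. Fix $r\ge0$, with $r=0$ if $p=0$, and put $n=p^r\ell$ (so $n=\ell$ if $r=0$).

The Frobenius--Lusztig kernel $\Uzgr$ is the subalgebra of $\Uz$ generated by the $K_\alpha$, $E_\alpha^{(a)}$ and $F_\alpha^{(a)}$ with $\alpha\in\Pi$ and $a<n$. For $r=0$ it is the small quantum group. Write $\Uzup$, $\Uzum$, $\Uztr$ and $\Uzbr$ for its intersections with $\Uz^+$, $\Uz^-$, $\Uz^0$ and $\Uz^0\Uz^+$. For $\gamma\in\Phi^+$, the \emph{root subalgebras} $R_\gamma$ and $R_{-\gamma}$ are the spans of the $E_\gamma^{(a)}$ and of the $F_\gamma^{(a)}$, respectively, with $0\le a<n$. These are the algebras denoted $U_\zeta(U_{\alpha,r})$ in \cite{Dru}. Each is isomorphic to
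\[
k[y,x_0,\dots,x_{r-1}]/(y^\ell,x_0^p,\dots,x_{r-1}^p),
\]
and so is local and self-injective. The kernel has the following standard PBW and triangular structure; see \cite[Theorem 8.3]{Lus90} for $r=0$ and \cite[\S2]{DruFL} for the higher kernels.
\begin{itemize}
\item[(P3)] The monomials \eqref{eq:monomials} with all $a_i<n$ form a basis of $\Uzup$, and likewise for $\Uzum$. The algebra $\Uztr$ is semisimple, being the algebra of functions $X/nX\to k$. Multiplication gives bijections
\begin{gather*}
\Uzup\otimes\Uztr\longrightarrow\Uzbr\longleftarrow\Uztr\otimes\Uzup,\\
\Uzum\otimes\Uzbr\longrightarrow\Uzgr\longleftarrow\Uzbr\otimes\Uzum.
\end{gather*}
\end{itemize}

Define $A_m^\pm=R_{\pm\gamma_1}\cdots R_{\pm\gamma_m}$ for $0\le m\le N$. Thus $A_0^\pm=k$ and $A_N^\pm=U_\zeta(U_r^\pm)$.

\begin{lemma}\label{lemma:chain}
For $1\le m\le N$, the space $A_m^\pm$ is a subalgebra, and multiplication gives bijections
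\[
A_{m-1}^\pm\otimes R_{\pm\gamma_m}\longrightarrow A_m^\pm\longleftarrow R_{\pm\gamma_m}\otimes A_{m-1}^\pm.
\]
\end{lemma}

\begin{proof}
We treat the plus sign. By (P1) and (P2), the monomials involving only $\gamma_1,\dots,\gamma_m$ span a subalgebra of $U_\Lambda^+$, and hence one of $\Uz^+$. By (P3), its intersection with $\Uzup$ is $A_m^+$. The first map is bijective by (P1). The image of the second contains the $n^m$ reversed monomials in $\gamma_1,\dots,\gamma_m$ with exponents less than $n$. These are linearly independent by (P1), and both sides have dimension $n^m$.
\end{proof}

A module for $\Uztgr=\Uz^0\Uzgr$, or for $\Uz$, is \emph{rational} if it is the direct sum of its $\Uz^0$-weight spaces $M_\lambda$, $\lambda\in X$. All the subalgebras above are graded by weights, and an element of weight $\mu$ maps $M_\lambda$ into $M_{\lambda+\mu}$.

\section{Representation theory of graded algebras}\label{section:graded}

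\subsection{A factorization lemma}

In this section all algebras and modules are finite-dimensional over $k$, and gradings are by $\R$. Projectivity, injectivity and $\Ext$ always refer to ungraded left modules. Recall that an algebra is self-injective if and only if its injective modules are projective, and that the two classes then coincide.

\begin{lemma}\label{lemma:factor}
Let $C$ be a graded algebra with self-injective graded subalgebras $A$ and $B$. Assume that
\begin{enumerate}
\item[(a)] the multiplication maps $A\otimes B\to C$ and $B\otimes A\to C$ are bijective, and
\item[(b)] $A=k\oplus A_{<0}$ and $B=B_{\ge0}$.
\end{enumerate}
Then $C$ is self-injective, and a graded $C$-module is projective if and only if it is projective over both $A$ and $B$.
\end{lemma}

\begin{proof}
By (a), $C$ is free on either side over $A$ and over $B$. In particular, projective $C$-modules are projective over both subalgebras.

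Conversely, let $M$ be a graded $C$-module that is projective over $A$ and $B$. Choose an exact sequence $0\to\Omega\to P\to M\to0$ with $P$ free over $C$. It splits over $B$, so $\Omega$ is projective over $B$, and hence injective over $B$. We claim that
\[
\Ext_C^1(L,\Omega)=0\quad\text{for every graded $C$-module $L$ that is projective over $A$.}
\]
The case $L=M$ splits the sequence and proves that $M$ is projective.

To prove the claim, let $L\ne0$, and let $V$ be its nonzero component of highest degree. By (b), $V$ is a $B$-submodule and $V\cap A_{<0}L=0$. The algebra $A$ is local with radical $A_{<0}$, so $L$ is free over $A$, and any lift of a basis of $L/A_{<0}L$ is an $A$-basis of $L$. Thus a $k$-basis of $V$ extends to an $A$-basis of $L$. Since $C\otimes_BV=A\otimes V$, we obtain an exact sequence of graded $C$-modules
\[
0\longrightarrow C\otimes_BV\longrightarrow L\longrightarrow L'\longrightarrow0
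\]
with $L'$ free over $A$. Now $\Ext_C^1(C\otimes_BV,\Omega)\cong\Ext_B^1(V,\Omega)=0$, and $\Ext_C^1(L',\Omega)=0$ by induction on dimension. The claim follows.

Finally, the dual $\Hom_k(C,k)$ of the right regular module is a graded $C$-module. As $C$ is right free over $A$ and $B$, this module is injective, hence projective, over each of them. By what we have just proved, it is projective over $C$. So $C$ is self-injective.
\end{proof}

\section{Injectivity criterion}\label{section:criterion}

\subsection{Statement and proof}

We can now prove Drupieski's theorem.

\begin{theorem}\label{theorem:criterion}
A finite-dimensional rational $\Uztgr$-module $M$ is injective over $\Uzgr$ if and only if it is injective over the root subalgebra $R_\gamma$ for every $\gamma\in\Phi$.
\end{theorem}

\begin{proof}
Any $\xi\in\R\Phi$ defines compatible $\R$-gradings on $M$ and on the algebras of \S\ref{subsection:kernels}, in which the weight $\lambda$ has degree $(\lambda,\xi)$. We apply Lemma \ref{lemma:factor} with various choices of $\xi$. Hypothesis (a) is supplied by Lemma \ref{lemma:chain} in Step 1, and by (P3) in Steps 2 and 3.

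\smallskip
\noindent\emph{Step 1.} For $1\le m\le N$ and either sign, take
\[
C=A_m^\pm,\qquad A=A_{m-1}^\pm,\qquad B=R_{\pm\gamma_m},\qquad \xi=\pm w_m\rho.
\]
The root $\pm\gamma_i$ has degree $(w_m^{-1}\gamma_i,\rho)$. This is negative for $i<m$, and equals $(\beta_m,\rho)>0$ for $i=m$, so (b) holds. Induction on $m$, starting from $A_0^\pm=k$, shows that $U_\zeta(U_r^\pm)$ is self-injective, and that $M$ is projective over it if and only if $M$ is projective over all the $R_{\pm\gamma_i}$.

\smallskip
\noindent\emph{Step 2.} Take $C=\Uzbr$, $A=\Uzup$, $B=\Uztr$ and $\xi=-\rho$. Here $B$ is semisimple and lies in degree zero. Hence $\Uzbr$ is self-injective, and $M$ is projective over it if and only if $M$ is projective over $\Uzup$.

\smallskip
\noindent\emph{Step 3.} Take $C=\Uzgr$, $A=\Uzum$, $B=\Uzbr$ and $\xi=\rho$. Then $\Uzgr$ is self-injective, and $M$ is projective over it if and only if $M$ is projective over $\Uzum$ and $\Uzbr$. By Steps 1 and 2, this means that $M$ is projective over every $R_\gamma$.

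\smallskip
All these algebras are self-injective, so ``projective'' may be replaced by ``injective.''
\end{proof}

\begin{remark}
Steps 1 and 2, with the plus sign, only use the action of $\Uz^0\Uzbr$. They therefore also prove the criterion for finite-dimensional rational modules over the Borel subalgebra; cf.\ \cite[Theorem 3.3.1]{Dru}.
\end{remark}

\section{Applications}\label{section:applications}

\subsection{Ranks of divided powers}

Let $M$ be a finite-dimensional rational $\Uz$-module. For $u\in U_\Lambda$, write $\rk(u)$ for the rank of $u$ as an operator on $M$. For each $\alpha\in\Pi$, Lusztig's braid operator on $M$ is a linear automorphism $T_\alpha$ satisfying $T_\alpha(uv)=T_\alpha(u)T_\alpha(v)$ for $v\in M$ \cite[\S41.2]{LusBook}. Hence $\rk$ is invariant under the automorphisms $T_w^{\pm1}$.

The next lemma takes the place of the degeneration of a short root vector to a long one in the nilpotent cone. Its proof uses conjugation by a $q$-exponential, a device familiar from the construction of the braid operators; see, for example, \cite{Sai}.

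\begin{lemma}\label{lemma:rank}
Fix $a\ge0$. For $\gamma\in\Phi^+$, we have $\rk(E_\gamma^{(a)})=\rk(F_\gamma^{(a)})$, and this number depends only on the length of $\gamma$. Its value for short roots is at least its value for long roots.
\end{lemma}

\begin{proof}
By braid invariance we may assume that $\gamma$ is simple. Then $T_\gamma(E_\gamma)=-F_\gamma K_\gamma$ gives the equality. If $\gamma'$ is a simple root of the same length, then $w\gamma=\gamma'$ for some $w\in W$, and $T_w(E_\gamma)=E_{\gamma'}$ by \cite[Proposition 8.20]{JanQG}. This proves the first sentence.

Suppose there are two root lengths. Choose adjacent simple roots $\alpha$ and $\beta$, with $\alpha$ short and $\beta$ long, and put $d=-(\alpha,\beta)\in\{2,3\}$. Write $[i]=(q^i-q^{-i})/(q-q^{-1})$, and define elements of $U_q$ by
\[
Y=T_\beta^{-1}(E_\alpha)=E_\alpha E_\beta-q^{-d}E_\beta E_\alpha,\qquad Z=[d]\,E_\beta K_\alpha^{-1};
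\]
see \cite[\S8.14]{JanQG} for the first formula. The defining relations give $F_\alpha Y-YF_\alpha=Z$ and $F_\alpha Z=q^{-2}ZF_\alpha$. It follows that
\[
F_\alpha^{(i)}Y-YF_\alpha^{(i)}=q^{1-i}ZF_\alpha^{(i-1)}\qquad(i\ge1).
\]
So the invertible series $g=\sum_{i\ge0}q^{i(i-1)/2}F_\alpha^{(i)}t^i\in U_\Lambda[[t]]$ satisfies $gY=(Y+tZ)g$. Therefore
\begin{equation}\label{eq:conjugate}
g\,T_\beta^{-1}(E_\alpha^{(a)})\,g^{-1}=\frac{(Y+tZ)^a}{[a]!}.
\end{equation}
The left side has coefficients in $U_\Lambda$. The right side is a polynomial of degree $a$ in $t$, whose leading coefficient is a power of $q$ times
\[
c\,E_\beta^{(a)}K_\alpha^{-a},\qquad\text{where}\quad c=\prod_{i=1}^a\frac{[di]}{[i]}.
\]
The factors of $c$ are $q^i+q^{-i}$ if $d=2$, and $q^{2i}+1+q^{-2i}$ if $d=3$. Since $p\ne d$, such a factor can vanish at $\zeta$ only if $\zeta^{2i}$ has order $d$. This is impossible, because $d\nmid\ell$.

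Now let \eqref{eq:conjugate} act on $M\otimes k((t))$. The left side has rank $\rk(E_\alpha^{(a)})$. The rank of a matrix polynomial is at least that of its leading coefficient, since a nonzero minor of the latter is the top coefficient of the corresponding minor of the former. Hence $\rk(E_\alpha^{(a)})\ge\rk(E_\beta^{(a)})$.
\end{proof}

\subsection{Detection by one root subalgebra}

If all roots have the same length, we call them long.

\begin{theorem}\label{theorem:oneroot}
Let $\theta\in\Phi$ be a long root. A finite-dimensional rational $\Uz$-module $M$ is injective over $\Uzgr$ if and only if it is injective over $R_\theta$.
\end{theorem}

\begin{proof}
For $\gamma\in\Phi$, let $\sigma_\gamma$ be the divided power of exponent $n-1$ in $R_\gamma$. It spans the socle of this local self-injective algebra. If $v\in M$ and $\sigma_\gamma v\neq0$, then $R_\gamma v$ is free, hence injective, hence a direct summand. So over $R_\gamma$, the module $M$ is the sum of a free module of rank $\rk(\sigma_\gamma)$ and a module killed by $\sigma_\gamma$. Thus $n\rk(\sigma_\gamma)\le\dim M$, with equality exactly when $M$ is injective over $R_\gamma$.

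By Lemma \ref{lemma:rank}, $\rk(\sigma_\gamma)\ge\rk(\sigma_\theta)$ for all $\gamma\in\Phi$. Injectivity over $R_\theta$ is therefore equivalent to injectivity over every $R_\gamma$, and Theorem \ref{theorem:criterion} applies.
\end{proof}

\end{document}
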